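\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[left=2.5cm,right=2.5cm,bottom=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[The fundamental group of a Lagrangian cobordism]{The sharp Maslov bound for the fundamental group of a Lagrangian cobordism}
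\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barraud and Su\'arez proved that the ends of a monotone Lagrangian cobordism $(W;L,L')$ surject onto $\pi_1(W)$ when $N_W>\dim(W)+1$. We show that the optimal condition is $N_W\geq\dim(W)$: it is sufficient, and every smaller value admits counterexamples, in every dimension. We also remove monotonicity. Over a semipositive symplectic manifold, a cobordism for which surjectivity fails bounds a stable holomorphic disc whose area is at most the shadow of $W$ and whose Maslov index lies between $3-\dim(W)$ and $\dim(W)-1$. Both bounds on the index are sharp.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{BS} Barraud and Su\'arez showed that each end of a Lagrangian cobordism $W$ carries the whole fundamental group of $W$, provided that $W$ is weakly exact, or monotone with minimal Maslov number $N_W>\dim(W)+1$. Our first aim is to find the exact range of Maslov numbers in which this holds.

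Our second aim is to drop monotonicity, by determining which holomorphic discs can be responsible for a failure of surjectivity.

Let $(M^{2n},\omega)$, $n\geq1$, be a tame symplectic manifold. We fix a compatible almost complex structure $J_M$ whose metric is complete, with bounded curvature and positive injectivity radius. The form $dx\wedge dy\oplus\omega$ on $\tilde M=\C\times M$ is still written $\omega$, and $\pi=x+iy:\tilde M\to\C$ is the projection.

\begin{definition}
Let $L,L'\subset M$ be non-empty closed connected Lagrangians. A Lagrangian cobordism $(W;L,L')$ is a connected, properly embedded Lagrangian $W\subset\tilde M$ which agrees with $(\R_-\times L)\cup(\R_+\times L')$ outside a compact set. We put $m=\dim(W)=n+1$.
\end{definition}

Let $\mu$ be the Maslov index and $N_W$ the positive generator of $\mu(\pi_2(\tilde M,W))$. If $\omega=\rho\mu$ on $\pi_2(\tilde M,W)$, we call $W$ \emph{monotone}, \emph{weakly exact} or \emph{negatively monotone} according to whether $\rho>0$, $\rho=0$ or $\rho<0$.

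\begin{theorem}\label{thm:main}
\begin{enumerate}[(i)]
\item If $(W;L,L')$ is weakly exact, or monotone with $N_W\geq\dim(W)$, then the maps $\pi_1(L)\to\pi_1(W)$ and $\pi_1(L')\to\pi_1(W)$ are surjective.
\item Let $L$ be any closed connected manifold of dimension $m-1$ and let $1\leq N<m$. There is a monotone cobordism $(W;L,L)$ in $\C\times T^*L$, from the zero section to itself, with $N_W=N$ and for which neither map is surjective.
\end{enumerate}
\end{theorem}

Both parts are special cases of statements about arbitrary cobordisms. The \emph{shadow} $\Sh(W)$ of Cornea and Shelukhin \cite{CS} is the area of the complement of the unbounded components of $\C\setminus\pi(W)$. Let $J_0$ be a compatible almost complex structure on $\tilde M$, equal to $i\oplus J_M$ outside a compact set. A \emph{stable disc} is a tree of holomorphic spheres and discs with boundary on $W$, as in Gromov's compactness theorem. A sphere attached to a constant disc is allowed. We need one condition on spheres:
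\begin{itemize}
\item[(S)] either $M$ is semipositive and $J_0=i\oplus J_M$, or $\Sh(W)$ is smaller than the infimum of the areas of the $J_0$-spheres with $c_1<0$.
\end{itemize}
Semipositive means that no $A\in\pi_2(M)$ has $\omega(A)>0$ and $3-n\leq c_1(A)<0$. This is automatic if $W$ is monotone or weakly exact, or if $\dim(M)\leq6$. Throughout the paper $\K=\Z$ if $W$ is spin, and $\K=\Z_2$ otherwise.

\begin{theorem}\label{thm:discs}
Let $(W;L,L')$ be any Lagrangian cobordism and assume \emph{(S)}. Suppose that there is no non-constant stable $J_0$-disc $w$ with
\[
\omega(w)\leq\Sh(W)\qquad\text{and}\qquad 3-m\leq\mu(w)\leq m-1 .
\]
Then $H_*(W,L;\K[\pi_1(W)])=0=H_*(W,L';\K[\pi_1(W)])$. In particular $\pi_1(L)\to\pi_1(W)$ and $\pi_1(L')\to\pi_1(W)$ are surjective.
\end{theorem}

\begin{theorem}\label{thm:examples}
Let $L\subset M$ be any closed connected Lagrangian and let $3-m\leq k\leq m-1$ be an integer. For every small $a>0$ there is a Lagrangian cobordism $(W;L,L)$ such that:
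\begin{enumerate}[(i)]
\item some epimorphism $\pi_1(W)\to\Z$ vanishes on both ends;
\item the group $(\omega,\mu)(\pi_2(\tilde M,W))\subset\R\times\Z$ is generated by $(\omega,\mu)(\pi_2(M,L))$ and $(a,k)$.
\end{enumerate}
\end{theorem}

For the zero section of $T^*L$, every class of positive area then has Maslov index $jk$ with $j\geq1$. Taking $k=m-1$ and $k=3-m$, we see that the interval in Theorem \ref{thm:discs} cannot be shortened at either end. The two theorems have the following further consequences.

\begin{corollary}\label{cor:negative}
If $M$ is semipositive and $W$ is negatively monotone with $N_W\geq\dim(W)-2$, then both ends surject onto $\pi_1(W)$. Every smaller value of $N_W$ admits counterexamples.
\end{corollary}

\begin{corollary}\label{cor:hcob}
Let $W$ be spin and satisfy the hypotheses of Theorem \ref{thm:discs}; for instance, let $W$ be spin and monotone with $N_W\geq\dim(W)$. Then $\pi_1(L)\to\pi_1(W)$ and $\pi_1(L')\to\pi_1(W)$ have perfect kernels. If these maps are injective, $W$ is an h-cobordism.
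\end{corollary}

The last assertion extends the h-cobordism theorem of \cite{BS}, which followed work of Su\'arez \cite{Su} on exact cobordisms. We can also describe what happens below the bound. At the first bad value the failure is very constrained, and two steps further any group can appear.

\begin{theorem}\label{thm:below}
\begin{enumerate}[(i)]
\item Let $W$ be monotone with $N_W=m-1\geq3$, and let $\Gamma$ be the image of $\pi_1(L)$ in $\pi_1(W)$. If $W$ is spin or $\pi_1(W)$ is torsion free, then $\pi_1(W)=\Gamma*F$, where $F$ is free of rank $b_1(W,L)$.
\item Let $N\geq4$ be even. If $N\leq m-3$, every finitely presented group is the fundamental group of an $m$-dimensional monotone spin cobordism with $N_W=N$ and simply connected ends. If $N=m-2$, the same holds for the fundamental group of every closed orientable $3$-manifold.
\end{enumerate}
\end{theorem}

\begin{remark}
Outside the monotone setting, the closest earlier result is due to Bisgaard \cite{Bi}. He proved that the untwisted homology of $(W,L)$ vanishes when the shadow is smaller than the area of \emph{all} holomorphic bubbles. Theorem \ref{thm:discs} allows bubbles outside an explicit range of indices. His example in $\C\times T^2$ shows that $\Sh(W)$ cannot be replaced by a smaller multiple of itself. Condition (S) lets us use classical transversality, and we do not know whether it can be omitted.
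\end{remark}

\begin{remark}
The proof of Theorem \ref{thm:discs} combines the displacement argument of Gromov, Chekanov and Oh \cite{Gr,Ch,Oh} with the pearl configurations of Biran and Cornea \cite{BC1}, lifted to the universal cover as in \cite{Da}. Deducing surjectivity from twisted homology is an observation of Chantraine reported in \cite{BS}. The gain in the Maslov bound comes from using a Morse function without local extrema. In the monotone case with $m\geq3$, Theorem \ref{thm:main}(i) can also be obtained by inserting such a function in the quantum complex of \cite[Section 4]{BS}.
\end{remark}

\begin{remark}
Non-trivial monotone cobordisms with two ends appear in \cite{BC3} (with $N_W=1$) and in \cite{Hi}, and \cite{BS} quotes examples with $N_W<\dim(W)$ from an early version of \cite{Ha}. We do not rely on them. The local operations behind Theorem \ref{thm:examples} are antisurgery \cite{DR,Ha} and Lagrangian surgery \cite{Po}. We apply them to the cobordism itself rather than to one of its ends.
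\end{remark}

Section \ref{sec:moduli} sets up the moduli spaces. In Section \ref{sec:formula} we derive from them a homotopy formula on the Morse complex of $(W,L)$ and prove the positive statements. The examples are constructed in Section \ref{sec:examples}.

\section{Moduli spaces}\label{sec:moduli}

In this section and the next we assume (S), fix an integer $N$ with $2N\geq m+2$ (so $N\geq2$), and suppose:
\begin{itemize}
\item[$(H_N)$] no non-constant stable $J_0$-disc has $\omega\leq\Sh(W)$ and $3-m\leq\mu<N$.
\end{itemize}
We will use $N=m$, and $N=m-1$ when $m\geq4$.

\subsection{Displacing the cobordism}

Choose a square $\Omega=[-c_0,c_0]^2$ such that $W$ is cylindrical and $J_0=i\oplus J_M$ outside $\pi^{-1}(\Omega)$. We recall the open mapping argument of \cite{BC3}.

\begin{lemma}\label{lem:fibre}
A stable $J_0$-disc either projects into $\Omega$ or lies in a fibre of $\pi$.
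\end{lemma}

\begin{proof}
Let $w$ be a component with $\pi\circ w$ non-constant. Over $\C\setminus\Omega$ the map $\pi\circ w$ is open at interior points. Its image therefore meets each of the two components of $\C\setminus(\Omega\cup\R)$ in an open, closed and bounded subset, which must be empty. By openness it misses $\R\setminus\Omega$ too. The lemma follows because stable discs are connected.
\end{proof}

Stable discs over the ends can be translated into a fixed compact set. By Gromov compactness, the areas of stable $J_0$-discs thus take finitely many values below any bound. We can therefore fix $E>\Sh(W)$ such that (S) and $(H_N)$ remain true with $E$ in place of $\Sh(W)$.

For $H:\C\to\R$ we define $X$ by $\omega(X,\cdot)=dH$, on $\C$ and on $\tilde M$, and write $\phi^\tau$ for its flow. If $H=h(x)$, then $X=-h'(x)\partial_y$.

\begin{lemma}\label{lem:H}
There are $c>c_0$ and $H:\C\to\R$ with $\osc H=\sup H-\inf H<E$ such that:
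\begin{enumerate}[(a)]
\item $H=h(x)$ outside a compact subset of $\{|x|<c\}$, where $h'\geq0$ has compact support and is locally constant near $\pm(c+2)$;
\item $\pi(W)$ and $\phi^1(\pi(W))$ do not meet in $\{|x|\leq c+4\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We straighten the outline of $W$, as in \cite{CS}. The set $\C\setminus\pi(W)$ has an upper and a lower unbounded component, both simply connected. Choose in them smooth properly embedded lines $l_+$ and $l_-$, which are graphs over the $x$-axis outside a compact set, and which bound a band of area less than $E$. Choose functions $g_-<g_+$ such that the graph of $g_\pm$ agrees with $l_\pm$ outside a compact set and encloses zero signed area with it. By the theorems of Schoenflies and Moser, a compactly supported area preserving diffeomorphism $\psi$ of $\C$ carries $l_\pm$ to these graphs. Then $\psi(\pi(W))$ lies strictly between the graphs, and $\int(g_+-g_-)<E$.

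Take $c>c_0$ such that $\psi$ is supported in $\{|x|<c\}$. Take $h$ as in (a), with $h'\geq g_+-g_-$ on $[-c-4,c+4]$ and $\int h'<E$. The function $H=h\circ x\circ\psi$ has the required properties.
\end{proof}

\subsection{Perturbed strips}

Let $Z=\R\times[0,1]$, and identify $\bar Z=Z\cup\{\pm\infty\}$ conformally with the closed disc. Fix functions $\beta_R:\R\to[0,1]$, depending smoothly on $R\geq0$, supported in $[-R-1,R+1]$, non-decreasing on $\R_-$ and non-increasing on $\R_+$. We require that $\beta_0=0$, and that $\beta_R=1$ on $[-R,R]$ for $R\geq1$. Put $\sigma(s,t)=t\beta_R(s)$. For smooth maps $v:(\bar Z,\partial\bar Z)\to(\tilde M,W)$ we consider the equation
\begin{equation}\label{eq:F}
\xi_s+J\xi_t=\nu(R,s,t,v),\qquad \xi_s=\partial_sv+(\partial_s\sigma)X,\quad \xi_t=\partial_tv+(\partial_t\sigma)X .
\end{equation}
Here $J$ is a compactly supported compatible perturbation of $J_0$. The term $\nu$ is a small compactly supported vector field, which vanishes for $R=0$ and for $(s,t)\notin(0,1)^2$. By a \emph{strip} we mean a solution $(R,v)$ with $\omega([v])\leq0$. For $R=0$ the strips are the constant maps, and they are regular.

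We have $|\xi_s|^2+|\xi_t|^2=|\nu|^2+2\omega(\xi_s,\xi_t)$ and $\omega(\xi_s,\xi_t)\,ds\wedge dt=v^*\omega+d\sigma\wedge d(H\circ v)$. By Stokes' formula the last term integrates to $\int\beta_R'(s)H(v(s,1))\,ds\leq\osc H$. For $\nu$ small we obtain
\begin{equation}\label{eq:energy}
0\leq\frac12\int_Z\big(|\xi_s|^2+|\xi_t|^2\big)\leq\omega([v])+E .
\end{equation}

\begin{lemma}\label{lem:barrier}
For $(J,\nu)=(J_0,0)$ and $R_0$ large, no strip $(R_0,v)$ satisfies
\begin{equation}\label{eq:ends}
x(v(-\infty))\leq c+1\qquad\text{and}\qquad x(v(+\infty))\geq-c-1 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose $v$ is such a strip and put $\zeta(s,t)=\phi^{\sigma(s,t)}(\pi(v(s,t)))$. Then $\partial_t\zeta=d\phi^\sigma(\pi_*\xi_t)$, and likewise for $s$. The differentials $d\phi^\tau$, $0\leq\tau\leq1$, are uniformly bounded. By \eqref{eq:energy} there is $s_0\in[-R_0,R_0]$ for which the path $\zeta(s_0,\cdot)$ has length at most $CR_0^{-1/2}$, with $C$ independent of $v$ and $R_0$. This path joins $\pi(W)$ to $\phi^1(\pi(W))$. By Lemma \ref{lem:H}(b), for $R_0$ large it lies in $\{x>c+3\}$ or in $\{x<-c-3\}$.

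In the first case take $s_1\ll0$, $s_2=s_0$ and $b$ close to $c+2$. In the second take $s_1=s_0$, $s_2\gg0$ and $b$ close to $-c-2$. By \eqref{eq:ends}, in both cases
\[
\re\zeta<b\ \text{ on }\{s_1\}\times[0,1],\qquad \re\zeta>b\ \text{ on }\{s_2\}\times[0,1].
\]
Choose $b$ to be a regular value of $\re\zeta$ and of $\re\zeta|_{\partial Z}$. In the rectangle $[s_1,s_2]\times[0,1]$, consider the component of $\{\re\zeta\leq b\}$ containing the left side. Its boundary contains an arc of $\{\re\zeta=b\}$ which runs from $t=0$ to $t=1$ and has $\{\re\zeta<b\}$ on its left.

Near the line $\{x=b\}$ the flow $\phi^\tau$ is the translation by $-i\tau h'(b)$ and $J_0$ is split. Hence $\zeta$ is holomorphic near the arc, and the Cauchy--Riemann equations show that $\im\zeta$ increases strictly along it. But $\im\zeta=0$ at its initial point and $\im\zeta=-\beta_{R_0}h'(b)\leq0$ at its final point, a contradiction.
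\end{proof}

From now on $R_0$ is fixed, and strips have $0\leq R\leq R_0$.

\subsection{Configurations}

Choose a Morse--Smale pair $(f,g_W)$ on $W$, with $g_W$ cylindrical on the ends, such that $f=x$ where $|x|\geq c$ and $|f|<c$ elsewhere. Since $W$ is connected and both ends are non-empty, we can assume that
\begin{equation}\label{eq:noextrema}
1\leq|p|\leq m-1\quad\text{for every critical point }p,
\end{equation}
where $|p|$ is the Morse index \cite[Theorem 8.1]{Mi}. Let $\Phi_\ell$ be the negative gradient flow, with unstable and stable manifolds $W^u(p)$ and $W^s(p)$.

We view $J$-holomorphic discs $w$ as maps on $\bar Z$ modulo translation in $s$. A disc is \emph{simple} if its injective points are dense. Let $p,q$ be critical points and let $A,B\in H_2(\tilde M,W)$ satisfy $\omega(A)\leq0<\omega(B)\leq E$. In the definitions below, $(R,v)$ is a strip of class $A$, $w$ is a simple disc of class $B$, and $\ell\geq0$:
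\begin{align*}
\M_A(p,q)&=\{(R,v): v(-\infty)\in W^u(p),\ v(+\infty)\in W^s(q)\},\\
\D_B(p,q)&=\{w: w(-\infty)\in W^u(p),\ w(+\infty)\in W^s(q)\},\\
\M^-_{A,B}(p,q)&=\{(w,\ell,R,v): w(-\infty)\in W^u(p),\ \Phi_\ell(w(+\infty))=v(-\infty),\ v(+\infty)\in W^s(q)\},\\
\M^+_{A,B}(p,q)&=\{(R,v,\ell,w): v(-\infty)\in W^u(p),\ \Phi_\ell(v(+\infty))=w(-\infty),\ w(+\infty)\in W^s(q)\}.
\end{align*}
The expected dimensions are
\begin{equation}\label{eq:dim}
\begin{gathered}
\dim\M_A=|p|-|q|+\mu(A)+1,\qquad \dim\D_B=|p|-|q|+\mu(B)-1,\\
\dim\M^\pm_{A,B}=|p|-|q|+\mu(A+B)+1 .
\end{gathered}
\end{equation}

\subsection{Choice of the data}

The pair $(\tilde M,W)$ has bounded geometry. By the monotonicity lemma \cite{Si}, discs of area at most $E$ have diameter at most some $\Delta$, uniformly for $J$ in a $C^0$-neighbourhood of $J_0$. The same holds for strips, uniformly in small $\nu$, because their graphs are holomorphic discs of bounded area \cite{Gr}. Since $f$ decreases along flow lines, each curve in one of the configurations above meets the compact set $W\cap\{|x|\leq c+\Delta+1\}$. Fix a relatively compact open set $U$ containing the closed $\Delta$-neighbourhood of this set. From now on all curves lie in $U$, and all discs and spheres have area at most $E$.

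\begin{lemma}\label{lem:data}
One can choose $(J,\nu)$ close to $(J_0,0)$ so that:
\begin{enumerate}[(a)]
\item every sphere has $c_1\geq0$;
\item every non-constant disc, and every non-constant sphere meeting $W$, has $\mu\geq N$, and every non-constant disc with $\mu\leq m+1$ is simple;
\item no configuration in $\M_A(p,q)$ or $\M^\pm_{A,B}(p,q)$ has $R=R_0$;
\item the spaces above, their loci $\{\ell=0\}$, and the space of all strips of class $A$ are cut out transversely; the last one has dimension $m+\mu(A)+1$;
\item in the spaces \eqref{eq:dim} of dimension at most $1$, no curve meets a non-constant sphere with $c_1=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In the second case of (S), property (a) holds for $J_0$. In the first case, it holds after replacing $J_0$ near $\bar U$ by $i\oplus J_M'$, for a generic $J_M'$ close to $J_M$. Indeed, the spheres then lie in fibres, and the simple ones have $c_1\geq3-n$, hence $c_1\geq0$. By Gromov compactness in $\bar U$, both (a) and $(H_N)$ with area bound $E$ persist under small perturbations.

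Take $J$ generic, so that simple discs and spheres are regular. A simple disc then has $\mu\geq3-m$, hence $\mu\geq N$ by $(H_N)$. A simple sphere has $c_1\geq\max(0,3-m)$, so $\mu=2c_1\geq3-m$. If it meets $W$ it defines a stable disc, and again $\mu\geq N$. Any non-constant sphere covers a simple one. By Lazzarini's theorem \cite{La}, a non-constant disc $w$ decomposes into covers of simple discs $w_j$ contained in its image, with $[w]=\sum m_j[w_j]$ and $m_j\geq1$, and $w$ is simple if $\sum m_j=1$. As $2N>m+1$, this gives (b).

By Lemma \ref{lem:fibre} and Gromov compactness, for $J$ close to $J_0$ a disc meeting $\{x\leq c\}$ stays in $\{x\leq c+1\}$, and similarly for $-x$. So the strip of any configuration satisfies \eqref{eq:ends}. If (c) failed for data converging to $(J_0,0)$, we would obtain in the limit a strip $(R_0,v)$ with bubble trees attached. By Lemma \ref{lem:fibre}, a tree attached at $\pm\infty$ cannot cross the lines $x=\pm(c+1)$. Thus $v$ would satisfy \eqref{eq:ends}, contradicting Lemma \ref{lem:barrier}.

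Properties (d) and (e) follow from the standard transversality theorem for evaluation maps \cite{MS,BC1}. We choose first $J$ generic, for the simple discs and spheres, and then $\nu$ generic, for the strips with $R>0$. At $R=0$ transversality is the Morse--Smale condition. For (e), the simple spheres with $c_1=0$ sweep out a set of codimension $4$, so meeting one at an interior point is a condition of codimension $2$. These spheres miss $W$ by (b). A simple disc therefore has injective points off any such sphere, as the transversality argument requires.
\end{proof}

Let $\B$ be the set of classes of non-constant discs with $\mu\leq m+1$. It is finite, and $\mu\geq N$ on $\B$.

\section{Cobordisms with large Maslov number}\label{sec:formula}

\subsection{Compactness}

\begin{proposition}\label{prop:compact}
Let $B\in\B$. Consider one of the spaces
\[
\M_0(p,q),\qquad \M^\pm_{-B,B}(p,q),\qquad \M_{-B}(p,q),\qquad \D_B(p,q)\ \text{ with }|p|<|q|,
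\]
and suppose that its dimension $\delta$ is at most $1$. If $\delta=0$ it is finite. If $\delta=1$, a divergent sequence has a subsequence which degenerates in exactly one of the following ways:
\begin{enumerate}[(i)]
\item one flow line breaks once;
\item for $\M_0(p,q)$ only, one simple disc bubbles off at $-\infty$ or at $+\infty$, and the limit is a point with $\ell=0$ of some $\M^\pm_{-B',B'}(p,q)$, $B'\in\B$.
\end{enumerate}
\end{proposition}

\begin{proof}
A subsequence converges to a chain from $p$ to $q$ made of broken flow lines and nodal curves. Call \emph{bubbles} its non-constant components other than the strip, including those in the limit of $w$.

The bubbles have total area at most $E$ and total Maslov index at most $m+1$. For $\D_B$ this is clear, since their total class $C$ equals $B$. In the other cases the limit strip has class $A=-C$, or $A=-B-C$ for $\M_{-B}$. We have $\omega(A)\geq-E$ by \eqref{eq:energy}, and $m+\mu(A)+1\geq0$ by Lemma \ref{lem:data}(d), which gives the claim. Since $2N>m+1$, Lemma \ref{lem:data}(a),(b) shows that at most one bubble is a disc, and that this disc is simple. For $\M_{-B}$ no bubble is a disc.

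Now delete all spheres and all constant discs other than the strip. Delete the non-constant disc too, unless it lies between $p$ and $q$ in the chain. What remains is a chain of Morse trajectories and of elements of the regular spaces \eqref{eq:dim}. In the case of $\D_B$ a disc does remain, because a possibly broken flow line cannot go from $p$ to $q$ when $|p|<|q|$. By \eqref{eq:dim}, the remaining chain lies in a manifold of dimension
\[
\delta-\mu_{\mathrm{del}}-j-\epsilon\geq0 .
\]
Here $\mu_{\mathrm{del}}$ is the total index of the deleted bubbles, $j$ is the number of breaks, and $\epsilon$ is $1$ if the disc is attached directly to the strip and $0$ otherwise.

Discs, and spheres with $c_1\neq0$, have $\mu\geq2$. So all deleted bubbles are spheres with $c_1=0$. These miss $W$. If there were any, one of them would meet the strip or the disc, which Lemma \ref{lem:data}(e) excludes. Hence no bubble was deleted, and $j+\epsilon\leq\delta$.
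\end{proof}

Conversely, each configuration of type (i) or (ii) is the limit of exactly one end. For (i) this is Morse gluing. For (ii) it is the gluing theorem for two regular discs joined transversely at a boundary node (\cite[Section 4]{BC1}, \cite[Chapter 7]{FOOO}), applied to the graph of the strip.

\subsection{The homotopy formula}

Let $G=\pi_1(W)$, let $\widetilde W$ be the universal cover, and let $\hat L\subset\widetilde W$ be the preimage of $L$. Let $(C_*,\partial)$ be the Morse complex over $\K$ of the lift of $f$. It is a complex of finitely generated free $\K[G]$-modules, with homology
\[
H_*(W,L;\K[G])=H_*(\widetilde W,\hat L;\K).
\]
By \eqref{eq:noextrema} it is concentrated in degrees $1,\dots,m-1$.

\begin{proposition}\label{prop:formula}
There are $\K[G]$-linear endomorphisms $K,K'$ of $C_*$ of degree $1$ and, for $B\in\B$, endomorphisms $D_B$ of degree $\mu(B)-1$ and $T_B,T_B'$ of degree $1-\mu(B)$, such that
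\begin{equation}\label{eq:formula}
\Id=\partial K+K'\partial+\sum_{B\in\B}\big(T_BD_B+D_BT_B'\big).
\end{equation}
If $\mu(B)\geq3$, then $D_B\partial=\pm\partial D_B$ in each degree.
\end{proposition}

\begin{proof}
A configuration defines a path in $W$ from $p$ to $q$: follow the flow lines and the side $t=0$ of each curve. Its homotopy class is locally constant and is preserved under the degenerations (i) and (ii). By lifting these paths, the count of each family of $0$-dimensional spaces defines a $\K[G]$-linear endomorphism of $C_*$.

Suppose first that $\K=\Z_2$. Let $D_B$ count $\D_B$, let $T_B=T'_B$ count $\M_{-B}$, and let $K=K'$ count the union of $\M_0$ and of all the $\M^\pm_{-B,B}$. Proposition \ref{prop:compact} applies to $\D_B$ because $|q|-|p|=\mu(B)-1>0$.

For $|p|=|q|$, the union of $\M_0(p,q)$ and of the $\M^\pm_{-B,B}(p,q)$ compactifies to a $1$-manifold. It has no boundary at $R=R_0$, by Lemma \ref{lem:data}(c). Its boundary points are the following.
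\begin{itemize}
\item The points with $R=0$. There is one if $p=q$, the constant map at $p$, and none otherwise. They give $\Id$.
\item The points with $\ell=0$. Each occurs once in $\M^\pm_{-B,B}$ and once as an end of $\M_0$, so they cancel.
\item The breaks of the first or the last flow line. They give $\partial K+K'\partial$.
\item The breaks of the middle flow line. They give $T_BD_B$ for $\M^-_{-B,B}$ and $D_BT'_B$ for $\M^+_{-B,B}$.
\end{itemize}
This proves \eqref{eq:formula}. If $\mu(B)\geq3$, the $1$-dimensional spaces $\D_B(p,q)$ have $|q|-|p|=\mu(B)-2>0$, and their ends give the last assertion.

If $W$ is spin, all these spaces are oriented. The orientation of a boundary stratum differs from its fibre product orientation by a sign which depends only on the type of the stratum, the classes and the indices (\cite[Chapter 8]{FOOO}, \cite[Appendix A]{BC2}). For each $B$ and each value of $|p|$, multiply the orientation of $\M^\pm_{-B,B}(p,q)$ by the sign that makes the points with $\ell=0$ cancel. The remaining signs are absorbed, degree by degree, in the definitions of $K,K',T_B,T'_B$.
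\end{proof}

\subsection{Proofs of the positive statements}

The rotation of $\C$ by the angle $\pi$ exchanges the two ends and preserves all hypotheses. It is therefore enough to treat $L$.

\subsubsection{Proof of Theorem \ref{thm:discs}}
The hypothesis is $(H_m)$, and $2m\geq m+2$. Each $D_B$ has degree at least $m-1$, while $C_*$ lives in degrees $1,\dots,m-1$. Thus $D_B=0$, and by \eqref{eq:formula} every cycle is a boundary. Hence $H_*(\widetilde W,\hat L;\K)=0$. In particular $\hat L$ is connected, which means that $\pi_1(L)\to G$ is surjective.\qed

\subsubsection{Proof of Theorem \ref{thm:main}(i) and of the corollaries}
Take $J_0=i\oplus J_M$, so that (S) holds. A non-constant stable disc defines a class of positive area in $\pi_2(\tilde M,W)$. If $W$ is weakly exact there is no such class. If $W$ is monotone with $N_W\geq m$, such a class has $\mu\geq m$. If $W$ is negatively monotone with $N_W\geq m-2$, it has $\mu\leq2-m$. In each case Theorem \ref{thm:discs} applies. The counterexamples in Corollary \ref{cor:negative} are given in Section \ref{sec:implant}.

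In Corollary \ref{cor:hcob} we have $\K=\Z$. The kernel of $\pi_1(L)\to G$ is $\pi_1(\hat L)$, and it is perfect because $H_1(\hat L;\Z)\cong H_1(\widetilde W;\Z)=0$. If it is trivial, $\hat L\to\widetilde W$ is a homology equivalence of simply connected spaces. By Whitehead's theorem, $L\to W$ is then a homotopy equivalence.\qed

\subsubsection{Proof of Theorem \ref{thm:below}(i)}
Now $(H_{m-1})$ holds, and $2(m-1)\geq m+2$. Every $B\in\B$ has $\mu(B)=m-1\geq3$. On $C_1$, formula \eqref{eq:formula} reads
\[
\Id=\partial K+\sum_BT_BD_B,\qquad D_B:C_1\to C_{m-1}.
\]
Moreover $D_B\partial=\pm\partial D_B=0$ on $C_2$, because $C_m=0$. So the identity of $I=C_1/\partial C_2$ factors through the free module $\bigoplus_BC_{m-1}$, and $I$ is projective. The exact sequence of $(\widetilde W,\hat L)$ identifies $I=H_1(\widetilde W,\hat L;\K)$ with the kernel of the augmentation $\K[G/\Gamma]\to\K$.

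We now use the relative Stallings--Swan theorem of Dicks (\cite[Chapter IV]{Di}, \cite[Chapter IV]{DD}). It says that if this kernel is projective over $\K[G]$, and if $\K=\Z$ or $G$ is torsion free, then $G=\Gamma*F$ with $F$ free. The abelianization of $F$ is the cokernel of $H_1(L;\Z)\to H_1(W;\Z)$, that is, $H_1(W,L;\Z)$. This gives the rank.\qed

\section{Cobordisms with small Maslov number}\label{sec:examples}

\subsection{A local model}

On $\C^m=T^*\R^m$ we use the form $\sum dx_j\wedge dy_j$ and its primitive $-y\,dx$. Along a path in a Lagrangian, a \emph{phase} is a continuous function $\theta$ such that $e^{2i\theta}$ is the squared determinant of an orthonormal tangent frame. The Maslov index of a loop is the variation of $\theta/\pi$.

\begin{proposition}\label{prop:model}
Let $m\geq2$ and $3-m\leq k\leq m-1$. There are a connected embedded Lagrangian $P_k\subset\C^m$, equal to $\R^m$ outside a compact set, and a non-separating cooriented sphere $S\subset P_k$ of dimension $m-1$, with the following property. If $\eta\in H^1(P_k;\Z)$ is dual to $S$, then the Maslov class of $P_k$ is $k\eta$, and $[-y\,dx]=a\eta$ with $a>0$.
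\end{proposition}

\begin{proof}
Write $k=d$ or $k=d+2-m$, with $1\leq d\leq m-1$.

\emph{An immersion with one double point.} Starting from the function $x_1$ on $\R^m$, create a cancelling pair of critical points of indices $d-1$ and $d$. After adding a constant and translating, we get a Morse function $g$, equal to $x_1$ outside a compact set, with exactly two critical points. It is negative at the one of index $d-1$ and positive at the one of index $d$. As $d<m$, the function $g$ has no local maximum. So $\{g\geq0\}$ has no compact component, and it is connected.

Put $u=\frac23g^{3/2}$ on $\{g>0\}$. By the Morse lemma, after composing $g$ with a compactly supported diffeomorphism, the critical point of index $d$ is the origin, and near it
\[
u=u(0)+\tfrac12\big(-x_1^2-\dots-x_d^2+x_{d+1}^2+\dots+x_m^2\big).
\]
Consider the connected manifold $P$ and the map $\iota$ given by
\[
P=\{(x,\xi)\in\R^m\times\R:\ \xi^2=g(x)\},\qquad \iota(x,\xi)=x+i\xi\nabla g(x).
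\]
Since $\nabla g\neq0$ on $\{g=0\}$, the map $\iota$ is an immersion. It is exact Lagrangian, with $\iota^*(y\,dx)=d(\frac23\xi^3)$. The sheets $\{\pm\xi>0\}$ map to the graphs of $\pm\nabla u$. So the only double point is the origin. Call its preimages $o_\pm$. Near it the sheets are the planes
\[
\Pi_+=e^{-i\pi/4}\R^d\times e^{i\pi/4}\R^{m-d},\qquad \Pi_-=i\,\Pi_+ .
\]

\emph{The phase of $P$.} We have $\Hess u=\frac12g^{-1/2}\,\nabla g\otimes\nabla g+g^{1/2}\Hess g$. On approaching $\{g=0\}$, one eigenvalue tends to $+\infty$ and the others tend to $0$. Therefore
\[
\theta=\begin{cases}\tr\arctan\Hess u&\text{if }\xi>0,\\ \pi/2&\text{if }\xi=0,\\ \pi-\tr\arctan\Hess u&\text{if }\xi<0\end{cases}
\]
is a continuous phase on all of $P$. Since $\theta(o_+)=(m-2d)\pi/4$, we get
\begin{equation}\label{eq:phase}
\theta(o_-)-\theta(o_+)=\pi\Big(1+d-\frac m2\Big).
\end{equation}

\emph{Surgery.} We remove the double point with one of the two handles of \cite{Po}. Let $\gamma_\pm$ be a curve in $\C\setminus\{0\}$ which comes in along $\R_+$, rounds the corner very close to $0$, and leaves along $\pm i\R_+$. Near the origin, replace $\Pi_-\cup\Pi_+$ by the embedded Lagrangian cylinder
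\[
\{\gamma_\pm(\tau)e:\ \tau\in\R,\ e\in\Pi_-,\ |e|=1\}.
\]
Call the result $P^\sharp$, and let $S$ be a sphere $\{\tau=\mathrm{const}\}$. The path $\gamma_\pm(\tau)e$ runs from $\Pi_-$ to $\Pi_+$. Along it the tangent space is $\gamma_\pm'\R e\oplus\gamma_\pm e^\perp$, so the phase is $\arg\gamma_\pm'+(m-1)\arg\gamma_\pm$ up to a constant. The argument of $\gamma_\pm$ varies by $\pm\pi/2$ and that of $\gamma'_\pm$ by $\mp\pi/2$. The phase thus varies by $\pm(m-2)\pi/2$.

Let $\alpha$ be a loop which goes from the sheet $\Pi_+$ to the sheet $\Pi_-$ inside $P$ and returns along this path. It crosses $S$ once, and we coorient $S$ so that $\eta(\alpha)=1$. By \eqref{eq:phase},
\[
\mu(\alpha)=1+d-\frac m2\pm\Big(\frac m2-1\Big),
\]
which is $d$ for $\gamma_+$ and $d+2-m$ for $\gamma_-$. We choose the sign giving $k$. The number $a=\int_\alpha-y\,dx$ tends to $2u(0)>0$ as the handle shrinks, so it is positive for a small handle.

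Every loop in $P^\sharp\setminus S$ can be pushed into $P$, where the Liouville and Maslov classes vanish. As $S$ is connected, both classes are multiples of $\eta$. They are therefore $a\eta$ and $k\eta$.

Finally, outside a compact set $P^\sharp$ agrees with $\{x_1=y_1^2,\ y_2=\dots=y_m=0\}$. The symplectomorphism $(x_1,y_1)\mapsto(y_1,y_1^2-x_1)$ carries this set to $\R^m$ and preserves both classes. Let $P_k$ be the image of $P^\sharp$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:examples} and \ref{thm:main}(ii)}\label{sec:implant}

Choose a chart $\R^m\hookrightarrow(0,1)\times L$. Using its cotangent lift, replace the zero section over this chart by $P_k$. We get a cobordism $W\subset T^*(\R\times L)=\C\times T^*L$ from the zero section to itself. Intersection with $S$ defines an epimorphism $\eta:\pi_1(W)\to\Z$ which vanishes on both ends.

The Liouville and Maslov classes of $W$ are $a\eta$ and $k\eta$. Indeed, this holds on the modified piece and on its complement, and the two meet along a connected sphere. Scaling the fibres multiplies $a$ by any positive factor. For $a$ small, $W$ lies in the product of $\C$ with a Weinstein neighbourhood of $L$, hence in $\tilde M$.

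Take a disc in $\tilde M$ with boundary $\alpha'\subset W$. Adding the radial cylinder from $\alpha'$ to its projection gives a disc with boundary on $\R\times L$. The values of $(\omega,\mu)$ on the two discs differ by $\eta(\alpha')(a,k)$. Conversely, the classes of $\pi_2(M,L)$ occur on the ends, and $(a,k)$ is realized by a disc over the chart with boundary $\alpha$. This proves Theorem \ref{thm:examples}.

For $M=T^*L$ we have $\pi_2(M,L)=0$, so the image of $(\omega,\mu)$ is $\Z(a,k)$. Taking $k=N$ with $1\leq N\leq m-1$ proves Theorem \ref{thm:main}(ii). Taking $k=-N$ with $1\leq N\leq m-3$ completes the proof of Corollary \ref{cor:negative}.\qed

\subsection{Proof of Theorem \ref{thm:below}(ii)}

We adapt the construction of \cite{ALP} which embeds the product of an immersed Lagrangian with a displaceable one.

Put $j=m-N+1\geq3$, and let $Y$ be a closed connected stably parallelizable $j$-manifold with the given fundamental group. For $j=3$, every orientable $3$-manifold is parallelizable. For $j\geq4$, take the boundary of a regular neighbourhood of a presentation complex in $\R^{j+1}$.

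Let $Q=\R\times S^{j-1}$ and $V=Q\#Y$. The collapse map $V\to Q$ is covered by a stable isomorphism of tangent bundles, equal to the identity on the ends. Its complexification destabilizes, because $U/U(j)$ is $2j$-connected. The relative h-principle for Legendrian immersions into $J^1Q$ \cite{EM} then gives an exact Lagrangian immersion $V\to T^*Q$, standard outside a compact set. Its Maslov class vanishes, since the stable isomorphism is real. We may assume that it has finitely many double points, all transverse. Extend it to a symplectic immersion $\Psi$ of a neighbourhood of the zero section of $T^*V$. Choose a compactly supported function $\chi$ on $V$ which, for each double point, is $0$ near one preimage and $1$ near the other.

Write $N=2r$, and consider the Lagrangian sphere \cite{ALP}
\[
\Sigma=\{(z,[\bar z]):|z|=1\}\subset M_1=\C^r\times\C P^{r-1}.
\]
It is simply connected, so $\pi_2(M_1,\Sigma)$ is generated by a projective line. Thus $\Sigma$ is monotone with minimal Maslov number $N$. Let $\lambda$ be a real linear function on $\C^r$ whose time-one map $\phi^1_\lambda$ displaces $\Sigma$.

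Multiply the symplectic forms of $T^*V$ and $T^*Q$ by $1/\varepsilon$; a fibre scaling identifies the latter with $\C\times T^*S^{j-1}$ again. The time-one map of the Hamiltonian $\chi\lambda$ on $T^*V\times M_1$, followed by $\Psi\times\Id$, gives the Lagrangian immersion
\[
V\times\Sigma\to T^*Q\times M_1,\qquad (b,z)\mapsto\big(\Psi(-\varepsilon\lambda(z)\,d\chi_b),\ \phi_\lambda^{\chi(b)}(z)\big).
\]
For small $\varepsilon$ it is injective. Indeed, suppose $(b,z)$ and $(b',z')$ have the same image. If $b=b'$, then $z=z'$. Otherwise $b$ and $b'$ are close to the two preimages of a double point, and the second components lie in the disjoint sets $\Sigma$ and $\phi^1_\lambda(\Sigma)$, which is absurd.

The image is a spin cobordism $W\cong V\times S^{N-1}$ of dimension $m$. Its ends are $S^{j-1}\times S^{N-1}$, and $\pi_1(W)=\pi_1(Y)$. It is joined to the product immersion by an exact regular homotopy, which preserves the areas and Maslov indices of discs. The factor $V$ contributes to neither. Hence $W$ is monotone with $N_W=N$.\qed

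\begin{thebibliography}{FOOO}

\bibitem[ALP]{ALP} M.~Audin, F.~Lalonde and L.~Polterovich, \emph{Symplectic rigidity: Lagrangian submanifolds}, in Holomorphic curves in symplectic geometry, Progr. Math. 117, Birkh\"auser, 1994.

\bibitem[BS]{BS} J.-F.~Barraud and L.~S.~Su\'arez, \emph{The fundamental group of a rigid Lagrangian cobordism}, arXiv:1702.02345.

\bibitem[BC1]{BC1} P.~Biran and O.~Cornea, \emph{Quantum structures for Lagrangian submanifolds}, arXiv:0708.4221.

\bibitem[BC2]{BC2} P.~Biran and O.~Cornea, \emph{Lagrangian topology and enumerative geometry}, Geom. Topol. 16 (2012).

\bibitem[BC3]{BC3} P.~Biran and O.~Cornea, \emph{Lagrangian cobordism. I}, J. Amer. Math. Soc. 26 (2013).

\bibitem[Bi]{Bi} M.~R.~Bisgaard, \emph{Topology of (small) Lagrangian cobordisms}, Algebr. Geom. Topol. 19 (2019), 701--742.

\bibitem[Ch]{Ch} Yu.~Chekanov, \emph{Lagrangian intersections, symplectic energy, and areas of holomorphic curves}, Duke Math. J. 95 (1998).

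\bibitem[CS]{CS} O.~Cornea and E.~Shelukhin, \emph{Lagrangian cobordism and metric invariants}, J. Differential Geom. 112 (2019).

\bibitem[Da]{Da} M.~Damian, \emph{Floer homology on the universal cover, Audin's conjecture and other constraints on Lagrangian submanifolds}, Comment. Math. Helv. 87 (2012).

\bibitem[Di]{Di} W.~Dicks, \emph{Groups, trees and projective modules}, Lecture Notes in Math. 790, Springer, 1980.

\bibitem[DD]{DD} W.~Dicks and M.~J.~Dunwoody, \emph{Groups acting on graphs}, Cambridge University Press, 1989.

\bibitem[DR]{DR} G.~Dimitroglou Rizell, \emph{Legendrian ambient surgery and Legendrian contact homology}, J. Symplectic Geom. 14 (2016).

\bibitem[EM]{EM} Y.~Eliashberg and N.~Mishachev, \emph{Introduction to the h-principle}, Amer. Math. Soc., 2002.

\bibitem[FOOO]{FOOO} K.~Fukaya, Y.-G.~Oh, H.~Ohta and K.~Ono, \emph{Lagrangian intersection Floer theory: anomaly and obstruction}, AMS/IP, 2009.

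\bibitem[Gr]{Gr} M.~Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985).

\bibitem[Ha]{Ha} L.~Haug, \emph{Lagrangian antisurgery}, arXiv:1511.05052.

\bibitem[Hi]{Hi} J.~Hicks, \emph{Lagrangian cobordisms and Lagrangian surgery}, Comment. Math. Helv. 98 (2023), 509--595.

\bibitem[La]{La} L.~Lazzarini, \emph{Relative frames on $J$-holomorphic curves}, J. Fixed Point Theory Appl. 9 (2011).

\bibitem[MS]{MS} D.~McDuff and D.~Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., Amer. Math. Soc., 2012.

\bibitem[Mi]{Mi} J.~Milnor, \emph{Lectures on the h-cobordism theorem}, Princeton University Press, 1965.

\bibitem[Oh]{Oh} Y.-G.~Oh, \emph{Gromov--Floer theory and disjunction energy of compact Lagrangian embeddings}, Math. Res. Lett. 4 (1997).

\bibitem[Po]{Po} L.~Polterovich, \emph{The surgery of Lagrange submanifolds}, Geom. Funct. Anal. 1 (1991).

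\bibitem[Si]{Si} J.-C.~Sikorav, \emph{Some properties of holomorphic curves in almost complex manifolds}, in Holomorphic curves in symplectic geometry, Progr. Math. 117, Birkh\"auser, 1994.

\bibitem[Su]{Su} L.~S.~Su\'arez, \emph{Exact Lagrangian cobordism and pseudo-isotopy}, arXiv:1412.0697.

\end{thebibliography}

\end{document}
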